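\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\nc}{\newcommand}
\nc{\bC}{\mathbb{C}} \nc{\bP}{\mathbb{P}} \nc{\bO}{\mathbb{O}}
\nc{\bGm}{\mathbb{G}_m}
\nc{\cA}{\mathcal{A}} \nc{\cB}{\mathcal{B}} \nc{\cC}{\mathcal{C}}
\nc{\cG}{\mathcal{G}} \nc{\cH}{\mathcal{H}} \nc{\cK}{\mathcal{K}}
\nc{\cO}{\mathcal{O}} \nc{\cR}{\mathcal{R}} \nc{\cS}{\mathcal{S}}
\nc{\fg}{\mathfrak{g}} \nc{\fl}{\mathfrak{l}}
\nc{\fq}{\mathfrak{q}} \nc{\fn}{\mathfrak{n}}
\nc{\Bun}{\mathrm{Bun}} \nc{\Fl}{\mathrm{Fl}} \nc{\SL}{\mathrm{SL}}
\nc{\tE}{\widetilde{E}} \nc{\tf}{\tilde{f}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
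\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{On isomorphisms between moduli spaces of parahoric torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the isomorphisms, and more generally the isomorphisms in codimension one, between moduli spaces of parahoric torsors on complex curves of genus at least two. The generic group is any absolutely simple simply connected group, split or not, and the parahorics and weights are arbitrary. Unless the moduli spaces are threefolds, every such map comes from an isomorphism of the curves and a bitorsor. In particular, we obtain the Torelli theorem and the automorphisms for parabolic vector bundles with arbitrary flags.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In genus at least three, a moduli space of vector bundles on a curve determines the curve, and its only automorphisms are the evident ones \cite{MN,NR75,KP}. Both statements have analogues for principal bundles \cite{BH,Fri}. On a curve with marked points, the natural objects are torsors under \emph{parahoric} group schemes. These include parabolic bundles with arbitrary flags, as well as twisted objects such as unitary bundles for a double cover. Describing the automorphisms in this generality is one of the problems posed in \cite[Introduction]{Fri}. We solve it here for simply connected groups, together with the Torelli problem, in every genus $g\geq 2$.

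\subsection{Main result on isomorphisms}
Let $X$ be a smooth connected complex projective curve of genus $g\geq2$. Let $\cG$ be a parahoric Bruhat--Tits group scheme on $X$. Thus $\cG$ is smooth and affine with connected fibres, and is parahoric over each completed local ring. We assume throughout that its generic fibre is a form of a simple simply connected group $G$, with Lie algebra $\fg$.

\begin{ntn}
Let $D\subset X$ be the finite set where the fibre of $\cG$ is not reductive. Let $\Bun$ be the stack of $\cG$-torsors, and let $M$ be the moduli space of semistable torsors for any choice of rational weights (\S\ref{ss:setup}). Put $n=\dim M$. Primed letters refer to a second set of such data, also of genus at least two.
\end{ntn}

\begin{ass}\label{ass}
We assume $n>3$. This excludes only the case where $G=\SL_2$, $g=2$ and $D=\emptyset$.
\end{ass}

Some restriction is needed, because the moduli space of $\SL_2$-bundles on any curve of genus two is $\bP^3$ \cite{NR69}.

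An open subset is \emph{big} if its complement has codimension at least two. A \emph{pseudo-isomorphism} is a birational map that restricts to an isomorphism between big open subsets.

\begin{defe}
Let $\sigma:X\to X'$ be an isomorphism. Let $\cB$ be a $(\cG,\sigma^*\cG')$-bitorsor, that is, a $\sigma^*\cG'$-torsor whose automorphism group scheme is identified with $\cG$. The isomorphism
\[
\Bun\to\Bun',\qquad E\mapsto \sigma_*(E\times^{\cG}\cB),
\]
and the birational map $M\dashrightarrow M'$ that it induces, are called standard.
\end{defe}

\begin{thm}\label{t:main}
Under Assumption \ref{ass}, a birational map $M\dashrightarrow M'$ is a pseudo-isomorphism if and only if it is standard. In particular, $M$ determines the marked curve $(X,D)$, the group $G$, and the isomorphism class of $\cG$ over every completed local ring.
\end{thm}

Here is the statement for parabolic vector bundles. Fix a rank $r\geq2$, a determinant $\xi$, and at each $x\in D$ a nontrivial flag type with multiplicities $(m_{x,1},\dots,m_{x,k_x})$ and arbitrary weights. A flag at $x$ is the same as a periodic chain of lattices containing the stalk of the bundle. The \emph{Hecke shift} at $x$ replaces the stalk by the next lattice of the chain.

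\begin{cor}\label{c:parabolic}
Under Assumption \ref{ass}, every pseudo-isomorphism between moduli spaces of semistable parabolic vector bundles with fixed determinant is a composite of pull-back by an isomorphism $(X,D)\cong(X',D')$, Hecke shifts, tensoring by a line bundle, and possibly dualisation. In particular, the ranks agree, and the multiplicities agree up to a cyclic rotation at each point and a simultaneous reversal at all points.
\end{cor}

\begin{rem}
The closest earlier result is due to Alfaya and G\'omez \cite{AG}, who assume full flags and generic weights. They recover $(X,D)$ for $g\geq4$ and classify the isomorphisms for $g\geq6$. They also treat maps that are isomorphisms outside codimension three. Other parabolic Torelli theorems appear in \cite{BBB,BGL}, and in \cite{Roy} for symplectic bundles with full flags, small weights and $g\geq4$. A Torelli theorem for moduli \emph{stacks} of vector bundles on Deligne--Mumford curves is given in \cite{GGL}.
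\end{rem}

\begin{cor}\label{c:constant}
Under Assumption \ref{ass}, the automorphism group of the moduli space of semistable $G$-bundles is generated by $\Aut(X)$, $\Aut(G)$ and $H^1(X,Z(G))$.
\end{cor}

For $g\geq4$ this is a theorem of Fringuelli \cite{Fri}, who also allows groups that are not simply connected. We do not treat those groups.

\begin{cor}\label{c:product}
Let $M_1,\dots,M_k$ and $M'_1,\dots,M'_l$ be moduli spaces satisfying Assumption \ref{ass}, on possibly different curves. Every pseudo-isomorphism $\prod M_i\dashrightarrow\prod M'_j$ is a product of standard maps, after reordering the factors.
\end{cor}

For products of moduli spaces of vector bundles with $g\geq4$, compare \cite{BDP}.

\subsection{Main result on rational curves}
A \emph{covering family} on a smooth variety $U$ is an irreducible component $\cR$ of $\Hom(\bP^1,U)$ consisting of nonconstant maps whose images cover a dense subset. For a general $f\in\cR$, the bundle $f^*T_U$ is globally generated, and $f$ avoids any given subset of codimension two \cite[II.3]{Kol}. A pseudo-isomorphism therefore matches covering families, and identifies corresponding families birationally.

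\begin{defe}
A covering family $\cR$ is unbendable if $h^0(\bP^1,f^*T_U(-2))=1$ for general $f\in\cR$. Its Albanese dimension $a(\cR)$ is the largest dimension of the image of a rational map from $\cR$ to an abelian variety.
\end{defe}

Let $M^\circ\subset M$ be the locus of stable torsors with only central automorphisms. Modifying a torsor at a point $x\in X\setminus D$ along a long root gives a \emph{Hecke curve} at $x$ (\S\ref{ss:hecke}).

\begin{thm}\label{t:curves}
Under Assumption \ref{ass}, the Hecke curves are dense in an unbendable covering family $\cH$ on $M^\circ$. Every rational map from $\cH$ to an abelian variety factors through the map $\cH\dashrightarrow X$ recording the point of modification, so $a(\cH)=1$. Every other unbendable covering family $\cR$ has $a(\cR)=0$ or $a(\cR)\geq g$.
\end{thm}

In the presence of marked points, Hecke curves need not have minimal degree, since moving a single flag gives shorter curves. Theorem \ref{t:curves} identifies them by a birational invariant instead, and so recovers $X$. The main estimate, proved in \S\ref{s:tangent}, is a dimension count for sections of the adjoint bundle with a nilpotent polar part. We deduce Theorem \ref{t:curves} in \S\ref{s:curves}. In \S\ref{s:main}, we recover the universal adjoint bundle away from $D$ from the tangent vectors of Hecke curves. The bracket and the parahorics are then found by transport along these curves.

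\begin{rem}
Hecke curves originate in \cite{NR78}, and Hwang and Ramanan \cite{HR} used their tangent vectors to study isomorphisms. Sorting rational curves by their generic splitting type is an idea of Sun \cite{Sun}. Hecke curves for symplectic and orthogonal bundles are studied in \cite{CCL}, and for principal bundles in \cite{WW}. The reduction to an isomorphism of Lie algebra bundles is also the last step in \cite{BGM,AG,Fri}, where it is reached through the Hitchin discriminant.
\end{rem}

\section{Moduli spaces and Hecke curves}

Assumption \ref{ass} is in force from now on.

\subsection{Setup}\label{ss:setup}
The stack $\Bun$ is smooth and connected \cite{Hei}. By \cite{PR} (see also \cite{BS,DH}), there are a finite Galois cover $\pi:Y\to X$ with group $\Gamma$ and a $\Gamma$-equivariant semisimple group scheme $\widetilde{\cG}$ on $Y$ such that $\cG=(\pi_*\widetilde{\cG})^\Gamma$. Moreover, $\Bun$ is a connected component of the stack of equivariant $\widetilde{\cG}$-torsors. Choosing such a presentation is what we mean by choosing weights. We write $\tE$ for the equivariant torsor corresponding to $E$.

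For an equivariant vector bundle $W$ on $Y$, put $W^\flat=(\pi_*W)^\Gamma$. This functor is exact, and $\ad E=(\ad\tE)^\flat$. Call $W$ \emph{ramified} if the stabiliser of some point acts nontrivially on the fibre there. The inclusion $\pi^*W^\flat\subseteq W$ gives
\begin{equation}\label{eq:degree}
\deg W^\flat\leq \deg W/|\Gamma|,\qquad\text{with strict inequality exactly when $W$ is ramified.}
\end{equation}
The bundle $\ad\tE$ is ramified exactly over $D$. If $G=\SL_2$, a stabiliser over $D$ acts on it with eigenvalues $1,\zeta,\zeta^{-1}$, where $\zeta\neq1$. Hence:
\begin{itemize}
\item[$(\dagger)$] If $G=\SL_2$ and $D\neq\emptyset$, then every equivariant subquotient of $\ad\tE$ of rank at least two is ramified. So is the quotient by an invariant bundle of Borel subalgebras.
\end{itemize}

A torsor $E$ is \emph{stable} (resp.\ \emph{semistable}) if every $\Gamma$-invariant bundle $\fq\subset\ad\tE$ of proper parabolic subalgebras has degree $<0$ (resp.\ $\leq0$). If $E$ is semistable, then $\ad\tE$ is a semistable vector bundle of degree zero, because its Harder--Narasimhan filtration would otherwise give a destabilising $\fq$. In that case, by \eqref{eq:degree},
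\begin{equation}\label{eq:sub}
\text{every subsheaf of $\ad E$ has degree $\leq0$.}
\end{equation}

The semistable substack has a normal separated good moduli space $M$. It is a projective variety in the generically split case \cite{BS}. In general it exists as an algebraic space by \cite[\S8]{AHH}, since the substack is affine over the stack of semistable $\widetilde{\cG}$-torsors on $Y$. This is enough for our arguments, and we allow ``variety'' to mean algebraic space.

Let $Z$ be the finite group of central sections of $\cG$. Let $\Bun^\circ$ be the open substack of stable torsors with automorphism group $Z$. It is a $Z$-gerbe over a smooth open subset $M^\circ\subset M$. The adjoint bundles form a Lie algebra bundle $\cA$ on $M^\circ\times X$. For $E\in M^\circ$ we have
\begin{equation}\label{eq:dim}
H^0(\ad E)=0,\qquad T_EM^\circ=H^1(\ad E),\qquad n=(g-1)\dim\fg-\deg\ad E.
\end{equation}

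The next lemma is a parahoric form of an estimate of Faltings \cite{Fal}. We give the proof because we need it in genus two.

\begin{lem}\label{l:big}
The open subsets $\Bun^\circ\subset\Bun$ and $M^\circ\subset M$ are big.
\end{lem}
\begin{proof}
If $E$ is not stable, it has a reduction $\fq$ for which $W=\ad\tE/\fq$ has degree $\leq0$. The stack of pairs $(E,\fq)$ is representable over $\Bun$ and has dimension $-\chi(\fq^\flat)=n+\chi(W^\flat)$. By \eqref{eq:degree}, we have $-\chi(W^\flat)\geq(g-1)\rk W$. This is at least two unless $g=2$ and $G=\SL_2$, and in that case the inequality is strict by $(\dagger)$. So the stable locus is big in $\Bun$.

Now let $E$ be a polystable torsor outside $\Bun^\circ$. Its automorphism group $R$ is a reductive, noncentral subgroup of $G$. Let $c$ be the dimension of the centre of $R$, and put $W=\ad\tE/(\ad\tE)^R$. The Killing form shows that $\deg W=0$. By the slice theorem \cite{AHR}, the stratum of $M$ with stabiliser type $R$ through $E$ has dimension
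\[
\dim H^1(\ad E)^R=n+\chi(W^\flat)+c.
\]
We have $\rk W\geq2c$. If $G\neq\SL_2$, we also have $\rk W\geq4$, so the codimension is at least $\rk W-c\geq2$. If $G=\SL_2$, then $c\leq1$ and $\rk W\geq2$. Here $-\chi(W^\flat)\geq3$, either because $g\geq3$ or by $(\dagger)$. Thus $M^\circ$ is big in $M$. On the stable locus, codimensions in $M$ and in $\Bun$ agree, so $\Bun^\circ$ is big too.
\end{proof}

\subsection{Lifting rational curves}
Let $\cO_x\subset\cK_x$ be the completed local ring at $x$ and its fraction field. The affine flag variety $\Fl_x=\cG(\cK_x)/\cG(\cO_x)$ is an increasing union of projective varieties, each consisting of finitely many $\cG(\cO_x)$-orbits \cite{PR08}. For a finite set $S\subset X$, put $\Fl_S=\prod_{x\in S}\Fl_x$, with base point $o$. If $E$ is trivialised on the formal discs around $S$, then $\Fl_S$ classifies torsors identified with $E$ over $X\setminus S$ \cite{Hei}. This gives a map $\beta_E:\Fl_S\to\Bun$.

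For $f:\bP^1\to M^\circ$, let $\cA_f$ be the pull-back of $\cA$ to $\bP^1\times X$. A point $x$ is a \emph{jump} of $f$ if the vector bundle $\cA_f|_{\bP^1\times x}$ is nontrivial. The jumps form a closed subset of $X$.

\begin{lem}\label{l:lift}
Let $S$ be a finite set containing $D$ and all jumps of $f$, and trivialise $E=f(0)$ around $S$. There is a unique $\tf=(\tf_x):\bP^1\to\Fl_S$ with $\tf(0)=o$ such that $\beta_E\circ\tf$ induces $f$. A point $x\in S\setminus D$ is a jump if and only if $\tf_x$ is nonconstant.
\end{lem}
\begin{proof}
The obstruction to lifting $f$ to $\Bun^\circ$ lies in $H^2(\bP^1,Z)$. For $y\notin S$, this group injects into $H^2(\bP^1,Z(\cG_y))$. There the class becomes the obstruction to lifting the $G_{\mathrm{ad}}$-bundle underlying $\cA_f|_{\bP^1\times y}$ to $G$. This bundle is trivial, by Grothendieck's classification of bundles on $\bP^1$. So $f$ lifts. The lift, with its identification with $E$ at $0$, is unique because $\bP^1$ is simply connected.

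The resulting torsor is trivial on $\bP^1\times y$ for all $y\notin S$. The trivial $G$-bundle on $\bP^1$ is rigid and has only constant automorphisms. Hence the identification at $0$ extends uniquely to an isomorphism with the pull-back of $E$ over $\bP^1\times(X\setminus S)$. This gives $\tf$ and its uniqueness. The last assertion follows by applying uniqueness to $S$ and $S\setminus x$.
\end{proof}

The same proof constructs the lifts in families, \'etale locally on a reduced base.

\subsection{Hecke curves}\label{ss:hecke}
Let $\bO\subset\fg$ be the minimal nilpotent orbit and put $m=\dim\bO$. Its projectivisation $\bP\bO$ is the unique closed orbit in $\bP\fg$. Every nonzero adjoint orbit has even dimension at least $m$.

Let $x\notin D$. Identify $\cG$ over $\cO_x=\bC[\![t]\!]$ with $G$, so that $\Fl_x$ is the affine Grassmannian. For $e\in\bO$, put
\[
\ell_e=\overline{\{\exp(zt^{-1}e)\cdot o\;:\;z\in\bC\}}\subset\Fl_x.
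\]
When $e$ is a highest root vector, $\ell_e\cong\bP^1$ is the one-dimensional Schubert variety. It is stable under the Iwahori subgroup, and homogeneous under the $\SL_2$ of the affine simple root. So $G(\cO_x)$ permutes the curves $\ell_e$ through its action on $\bP\bO$. It follows that $\beta_E|_{\ell_e}$ depends only on the triple $(E,x,[e])$, where $[e]$ is a minimal nilpotent line in $(\ad E)_x$. This is the \emph{Hecke curve} of the triple.

The tangent direction of the Hecke curve at $E$ is $\tau_{E,x}(e)$, where
\[
\tau_{E,x}:(\ad E)_x\otimes T_xX\to H^1(\ad E)
\]
is the coboundary map for $\ad E\subset(\ad E)(x)$. We usually trivialise $T_xX$ by $t$. The anticanonical degree of a Hecke curve is the Dynkin index of the adjoint representation \cite{KNR}, which is $m+2$. Indeed, under the highest root $\mathfrak{sl}_2$, the nontrivial summands of $\fg$ are one adjoint representation, of index $4$, and $m-2$ standard ones, of index $1$.

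By homogeneity of $\ell_e$, a Hecke curve is also a Hecke curve based at any other of its points. So the total space of the family of Hecke curves has an involution exchanging the base point with the moving point. The base point gives a smooth map from this total space to $\Bun$, and hence so does the moving point. By Lemma \ref{l:big}, a general Hecke curve therefore lies in $\Bun^\circ$.

For an effective divisor $N\neq0$, let $M_N$ be the space of torsors in $\Bun^\circ$ with a trivialisation over $N$, and put $M_0=M^\circ$. The space $M_N$ is smooth, and it is irreducible because $\cG$ has connected fibres. Hecke curves at points outside $N$ lift canonically to $M_N$.

\begin{lem}\label{l:span}
At a general point of $M_N$, the tangent vectors of general Hecke curves span the tangent space. Hence a rational map from $M_N$ that is constant on general Hecke curves is constant. In particular, every rational map from $M_N$ to an abelian variety is constant.
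\end{lem}
\begin{proof}
The tangent space is $H^1((\ad E)(-N))$, with dual $H^0((\ad E)^*\otimes K_X(N))$. A section annihilating these tangent vectors vanishes, at a general $x$, on a dense subset of $\bO$. Since $\bO$ spans $\fg$, the section is zero. The other assertions follow, as abelian varieties contain no rational curves.
\end{proof}

\section{Tangent vectors of Hecke curves}\label{s:tangent}

\subsection{The main estimate}
Let $\Sigma\subset M^\circ\times(X\setminus D)$ be the set of pairs $(E,x)$ such that $\ker\tau_{E,x}$ meets $\bO$. It is closed, since $\bP\bO$ is projective.

\begin{prop}\label{p:estimate}
For every $x\in X\setminus D$, the fibre $\Sigma_x$ has codimension at least two in $M^\circ$.
\end{prop}

\begin{rem}
For principal bundles, the vanishing theorem of Wang and Wen \cite{WW} implies that $\tau_{E,x}$ is injective for general $(E,x)$. In \S\ref{s:main} we need control along divisors as well. In genus two, injectivity can fail along a divisor, which is why we restrict attention to $\bO$.
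\end{rem}

Before proving the proposition, we apply it to the family of Hecke curves.

\begin{cor}\label{c:hecke}
The Hecke curves are dense in an unbendable covering family $\cH$. Every rational map from $\cH$ to an abelian variety factors through $X$.
\end{cor}
\begin{proof}
A parametrised Hecke curve consists of a triple $(E,x,[e])$ and an isomorphism $(\bP^1,0)\cong(\ell_e,o)$. Those lying in $M^\circ$ form an irreducible variety of dimension $n+1+(m-1)+2$. This variety maps injectively to $\Hom(\bP^1,M^\circ)$ by Lemma \ref{l:lift}. The curves cover a dense subset, so $f^*T_{M^\circ}$ is globally generated for a general one. At such an $f$, the space $\Hom(\bP^1,M^\circ)$ is smooth of dimension $n+m+2$. Hence the Hecke curves are dense in a component $\cH$.

The general fibres of $\cH\dashrightarrow M^\circ\times X$ are rational. So a rational map from $\cH$ to an abelian variety factors through $M^\circ\times X$, and then through $X$ by Lemma \ref{l:span}.

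By Proposition \ref{p:estimate}, we have $\dim\Sigma<n$, so a general $E$ lies in no $\Sigma_x$. For such an $E$, every $\tau_{E,x}$ is finite on the cone $\overline{\bO}$. Its image $C_x$ is closed and irreducible of dimension $m$. We claim that $\bigcup_xC_x$ has dimension $m+1$.

Otherwise all the $C_x$ coincide. Together they span $H^1(\ad E)$, so every $\tau_{E,x}$ is surjective. By \eqref{eq:degree} and \eqref{eq:dim}, this forces $g=2$, $D=\emptyset$ and $n=\dim\fg$. The maps $\tau_{E,x}$ then trivialise $\ad E\otimes T_X$, which has negative degree. This proves the claim.

The map $\cH\to TM^\circ$, $f\mapsto f'(0)$, therefore has an image of dimension $n+m+1$. At a general $f$, the kernel $H^0(f^*T_{M^\circ}(-2))$ of its differential has dimension one.
\end{proof}

\subsection{Sections with nilpotent polar part}
Fix $x\notin D$. The kernel of $\tau_{E,x}$ consists of the polar parts of sections of $(\ad E)(x)$. Let $\cS$ be an irreducible component of the variety of pairs $(E,s)$, where $E\in M^\circ$ and $s\in H^0((\ad E)(x))$ has polar part in $\bO$. Since $s$ can be rescaled, Proposition \ref{p:estimate} will follow from the inequality $\dim\cS<n$.

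Take a general point $(E,s)\in\cS$, put $A=\ad E$, and let $e$ be the polar part of $s$. Let $V\subset A(x)$ be the sheaf of sections with polar part in $[A_x,e]$. Then $V/A$ has length $m$, and $\ad s$ maps $A$ into $V$. Let $I\subset V$ be the saturation of the image, and put $I_0=I\cap A$. By \eqref{eq:sub},
\begin{equation}\label{eq:I}
\deg I\leq m+\deg I_0,\qquad \deg I_0\leq0.
\end{equation}

For general $y\in X$, let $d=\rk I$ be the dimension of the orbit of $s(y)$. Let $\fl$ be the centraliser of the semisimple part of $s(y)$, and let $c$ be the dimension of the centre of $\fl$. We always have $d\geq m$. If $c\geq1$, then
\begin{equation}\label{eq:levi}
d\geq\dim\fg/\fl\geq m+2(c-1),
\end{equation}
and the first inequality is strict unless $s(y)$ is semisimple. For the second inequality, a maximal proper Levi subalgebra has codimension at least $m$, and each further step in a chain of Levi subalgebras removes at least two roots.

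The tangent space of $\cS$ at $(E,s)$ is contained in the hypercohomology $\mathbb{H}^1(A\xrightarrow{\ad s}V)$. Let $\Theta\subset H^0(V/I)$ be its image, and let $Q\subset V/I$ be the subsheaf generated by $\Theta$.

\begin{lem}\label{l:count}
We have $\rk Q\leq c$ and
\begin{equation}\label{eq:count}
\dim\cS-n\leq\deg I-(g-1)d+\dim\Theta.
\end{equation}
\end{lem}
\begin{proof}
The Lie algebra $\fg$ is a finite disjoint union of decomposition classes, which are smooth and locally closed \cite{BK,Bro}. The class of $s(y)$ is obtained by varying its semisimple part among the elements with centraliser $\fl$, and then conjugating. It has dimension $d+c$. Since $(E,s,y)$ is general, the value at $y$ stays in this class when $(E,s)$ moves in $\cS$. So the values at $y$ of the sections in $\Theta$ lie in a subspace of $A_y/[A_y,s(y)]$ of dimension $c$. This proves the first assertion.

The kernel of $\mathbb{H}^1(A\to V)\to H^0(V/I)$ is a quotient of $\mathbb{H}^1(A\to I)$. The complex $A\to I$ has no $\mathbb{H}^0$, because $H^0(A)=0$. It has no $\mathbb{H}^2$, because its cokernel is torsion. Hence its $\mathbb{H}^1$ has dimension $\chi(I)-\chi(A)=\deg I-(g-1)d+n$.
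\end{proof}

\begin{proof}[Proof of Proposition \ref{p:estimate}]
We show that the right side of \eqref{eq:count} is negative. Write $\langle\,,\rangle$ for the Killing form, which is $\cO_X$-valued on $A$.

\emph{Case 1: $d>m$.} Then $d\geq m+2$. Suppose first that $\deg Q>0$, and put $b=\rk Q$. As $Q$ is globally generated, there is an exact sequence $0\to\cO_X^{b-1}\to Q\to\det Q\to0$. Since $g>0$, we have $h^0(\det Q)\leq\deg Q$, and so $\dim\Theta\leq\deg Q+c-1$. The preimage of $Q$ in $V$ has degree $\deg I+\deg Q$, and this is at most $m$ by \eqref{eq:sub}. So the right side of \eqref{eq:count} is at most $m-d+c-1$. This is negative by \eqref{eq:levi} and $d\geq m+2$.

Suppose next that $\deg Q=0$. Then $Q$ is trivial and $\dim\Theta\leq c$. By \eqref{eq:I}, the right side of \eqref{eq:count} is at most $m-d+c+\deg I_0$. By \eqref{eq:levi}, this is negative except possibly when $c=2$, $d=m+2$ and $s$ is generically semisimple. In that case we need $\deg I_0<0$.

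The Killing form on $I_0$ is then generically nondegenerate. Near $x$ we have $[A,ts]\subset I_0$ and $\langle ts,I_0\rangle=0$. So the fibre of $I_0$ at $x$ contains $[A_x,e]$, hence contains $e$, and is orthogonal to $e$. Thus $I_0\to I_0^*$ is injective but not surjective, and $\deg I_0<0$.

\emph{Case 2: $d=m$.} Then $c\leq1$. Let $\Lambda\subset\ad\tE$ be the line subbundle spanned by $s$. By semicontinuity and the minimality of $m$, every nonzero element of $\Lambda$ has an orbit of dimension exactly $m$. So $J=[\ad\tE,\Lambda]$ is an equivariant subbundle of rank $m$, and $I_0=J^\flat$. By \eqref{eq:I} and \eqref{eq:count},
\begin{equation}\label{eq:last}
\dim\cS-n\leq\deg J^\flat-(g-2)m+\dim\Theta.
\end{equation}

If $c=0$, then $\Theta=0$ and $\Lambda$ consists of minimal nilpotent lines. Its normaliser $\fq$ is an invariant bundle of parabolic subalgebras. The nilradical $\fn$ has corank one in $J$, and the action on $\Lambda$ trivialises $J/\fn$. Hence $\deg J=\deg\fn=\deg\fq$, which is negative because $E$ is stable. So the right side of \eqref{eq:last} is negative.

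If $c=1$, then $s(y)$ is semisimple and spans the centre of $\fl$. It is thus a multiple of a rational coweight, and $\langle s,s\rangle\neq0$. Since $e$ is nilpotent, the function $\langle s,s\rangle$ has at most a simple pole at $x$, and it has no other pole. It is therefore a nonzero constant. The same holds at nearby points of $\cS$, so $\langle s,\dot s\rangle$ is constant for each $\dot s\in\Theta$. By the proof of Lemma \ref{l:count}, $\dot s$ is generically a multiple of $s$ modulo $I$. It follows that $\dim\Theta\leq1$.

Because $\langle s,s\rangle$ is a nonzero constant and $e\neq0$, the map $s:\pi^*\cO_X(-x)\to\ad\tE$ vanishes nowhere. So $\deg\Lambda=-|\Gamma|$. The Kirillov--Kostant form
\[
\big([a,\lambda],[a',\lambda]\big)\mapsto\langle\lambda,[a,a']\rangle\,\lambda\qquad(0\neq\lambda\in\Lambda)
\]
is independent of the choice of $\lambda$, and is a perfect pairing $J\otimes J\to\Lambda$. Hence $\deg J=\frac m2\deg\Lambda$, and $\deg J^\flat\leq-m/2$. The right side of \eqref{eq:last} is now negative unless $g=2$ and $m=2$. In that case $G=\SL_2$ and $D\neq\emptyset$. Then $(\dagger)$ gives $\deg J^\flat\leq-2$, and the right side is again negative.
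\end{proof}

\section{Proof of Theorem \ref{t:curves}}\label{s:curves}

Corollary \ref{c:hecke} gives the assertions about $\cH$. Let $\cR$ be any unbendable covering family, with general member $f$. We distinguish three cases according to the jumps of $f$.

\subsection{Curves that jump everywhere}

\begin{prop}\label{p:split}
If every point of $X$ is a jump of $f$, then $a(\cR)\geq g$.
\end{prop}
\begin{proof}
Let $p:\bP^1\times X\to X$ be the projection. Let $k\geq1$ be the largest degree of a line bundle summand of $\cA_f$ on a general fibre of $p$. Put $W_f=p_*(\cA_f\otimes\cO_{\bP^1}(-k))$, a nonzero vector bundle on $X$. By generic flatness, its formation commutes with base change on a dense open subset of $\cR$. We show that the map
\[
\delta:\cR\dashrightarrow\Pic(X),\qquad f\mapsto\det W_f,
\]
has surjective differential.

By \eqref{eq:dim} and the two Leray spectral sequences,
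\[
T_f\cR=H^0(f^*T_{M^\circ})=H^1(\bP^1\times X,\cA_f)\supseteq H^1(X,p_*\cA_f).
\]
A class in the last space deforms $\cA_f$ by regluing it over an open cover of $X$. It deforms $W_f$ by the same cocycle, through the adjoint action of $p_*\cA_f$ on $W_f$. On this subspace, $d\delta$ is therefore induced by the trace of that action, $\mathrm{tr}:p_*\cA_f\to\cO_X$.

On a general fibre of $p$, Grothendieck's theorem gives $\cA_f\cong\bigoplus_j\fg_j\otimes\cO_{\bP^1}(j)$ for some grading of $\fg$. The grading element is a global section and acts by $k$ on $\fg_k$. So $\mathrm{tr}\neq0$. A nonzero map of coherent sheaves to $\cO_X$ is surjective on $H^1$, and hence $d\delta$ is surjective.
\end{proof}

\subsection{Curves with finitely many jumps}
Now let $\tf:\bP^1\to\Fl_S$ be the lift from Lemma \ref{l:lift}. The maps $\bP^1\to M^\circ$ that agree with $f$ at $0$ and $\infty$ form a space whose tangent space at $f$ is $H^0(f^*T_{M^\circ}(-2))$. This has dimension one, so near $f$ the space consists of the maps $z\mapsto f(\mu z)$, with $\mu\in\bGm$. By uniqueness of lifts:
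\begin{itemize}
\item[$(*)$] Every small deformation of $\tf$ that fixes $\tf(0)$ and $\tf(\infty)$ has the form $z\mapsto\tf(\mu z)$.
\end{itemize}
Also, $f$ is an immersion. Indeed, $df$ is a nonzero section of $f^*T_{M^\circ}(-2)$, and a zero of $df$ would give a second section.

\begin{prop}\label{p:unmarked}
If $f$ has finitely many jumps, and one of them lies outside $D$, then $\cR=\cH$.
\end{prop}
\begin{proof}
Let $x\notin D$ be a jump. Replace $\tf_x(z)$ by $\tf_x(\nu z)$, with $\nu$ near $1$, and leave the other components unchanged. By $(*)$, the result is $\tf(\mu z)$ for some $\mu$. If another component were nonconstant, there would be finitely many possibilities for $\mu$, and hence for $\nu$. So all other components are constant.

Let $\ell\subset\Fl_x$ be the image of $\tf_x$. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. After changing the trivialisation at $x$, we may assume that $\tf_x(\infty)=t^{-\lambda}\cdot o$ with $\lambda$ dominant. The connected group $B(\cO_x)\rtimes\bGm$, where $\bGm$ acts by loop rotation, fixes this point and $o$. By $(*)$, it preserves $\ell$.

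An irreducible curve through $o$ that is stable under $T\times\bGm$ is the closure of $\exp(\bC t^{-k}e_\alpha)\cdot o$, for a root $\alpha$ and some $k\geq1$ \cite[\S12.1]{Kum}. It is a smooth rational curve, with tangent line
\[
\bC t^{-k}e_\alpha\subset\fg(\cK_x)/\fg(\cO_x)
\]
at $o$. Invariance of this line under $T(\cO_x)$ forces $k=1$. Invariance under $B$ then forces $\alpha$ to be the highest root. So $\ell=\ell_{e_\alpha}$, and the immersion $\tf_x$ is an isomorphism onto it. Thus $f$ is a Hecke curve.
\end{proof}

\begin{prop}\label{p:marked}
If all jumps of $f$ lie in $D$, then $a(\cR)=0$.
\end{prop}
\begin{proof}
Take $S=D$ and put $P=\prod_{x\in D}\cG(\cO_x)$. Let $h$ vary in an \'etale neighbourhood of $f$ in $\cR$. Choose trivialisations of the torsors $h(0)$ around $D$ depending algebraically on $h$. The lifts $\tilde h$ take values in a projective $P$-stable subvariety of $\Fl_D$. On it, $P$ acts with finitely many orbits, through $\cG(\cO_N)$ for some divisor $N$ supported on $D$.

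Since $f$ is general, the points $\tilde h(\infty)$ lie in one $P$-orbit for $h$ near $f$. The orbit map is smooth. So, after an \'etale base change and a change of trivialisations, we may assume that $\tilde h(\infty)=\tf(\infty)$. By $(*)$, each $\tilde h$ is then of the form $z\mapsto\tf(\mu z)$. This shows that the rational map
\[
M_N\times\bGm\dashrightarrow\cR,\qquad (E,\mu)\mapsto\big(z\mapsto\beta_E(\tf(\mu z))\big),
\]
is dominant. By Lemma \ref{l:span}, its source has no nonconstant rational map to an abelian variety.
\end{proof}

Propositions \ref{p:split}, \ref{p:unmarked} and \ref{p:marked} cover all cases, so Theorem \ref{t:curves} is proved.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Standard maps are pseudo-isomorphisms by Lemma \ref{l:big}. Conversely, let $\Phi$ be a pseudo-isomorphism. It restricts to an isomorphism between big open subsets $U\subset M^\circ$ and $U'\subset M'^\circ$, and we use it to identify $U$ with $U'$.

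\subsection{The curve and the adjoint bundle}
Since $g'\geq2$, Theorem \ref{t:curves} shows that $\Phi$ takes $\cH$ to $\cH'$. The subfield $\bC(X)\subset\bC(\cH)$ is the one generated by rational maps to abelian varieties, and likewise for $X'$. So $\Phi$ induces an isomorphism $\sigma:X\to X'$, which we use to identify the curves. A general Hecke curve at a point $y$ for $\cG$ is then a Hecke curve at the same point for $\cG'$. Put $X^\circ=X\setminus(D\cup D')$.

\begin{lem}\label{l:bundle}
There is an isomorphism of vector bundles $u:\cA\to\cA'$ over $U\times X^\circ$.
\end{lem}
\begin{proof}
Let $\Omega$ be the complement of $\Sigma\cup\Sigma'$ in $U\times X^\circ$. It is big by Proposition \ref{p:estimate}. Let $\cC\subset\bP(\cA)$ and $\cC'\subset\bP(\cA')$ be the bundles of minimal nilpotent lines over $\Omega$. The maps $\tau$ and $\tau'$ define finite morphisms
\[
\cC\longrightarrow\bP(T_U)\times_U\Omega\longleftarrow\cC'.
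\]
General points of $\cC$ and of $\cC'$ parametrise the same pointed Hecke curves. This gives a birational map $\cC\dashrightarrow\cC'$. It commutes with the two finite morphisms, since each of them records the tangent direction and the point of modification.

Both $\cC$ and $\cC'$ are smooth. They are therefore the normalisation of their common image in their common function field, and the birational map is an isomorphism. It identifies the two pull-backs of $\cO_{\bP(T_U)}(1)$. By the Borel--Weil theorem, the direct images of these line bundles on $\Omega$ are $\cA^*\otimes K_X$ and $\cA'^*\otimes K_X$. We obtain $u$ over $\Omega$. Both $u$ and $u^{-1}$ extend to $U\times X^\circ$, as $\Omega$ is big.
\end{proof}

\subsection{The bracket and the parahorics}
Let $f$ be a general Hecke curve at $y$. Over $\bP^1\times(X\setminus y)$, both $\cA_f$ and $\cA'_f$ are pulled back from $X\setminus y$ as Lie algebra bundles. Since $\bP^1$ is proper, $u$ is then pulled back from $X^\circ\setminus y$. Consequently:
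\begin{itemize}
\item[$(**)$] Let $x\neq y$. The bracket and the lattice of $\cA'$ at $x$, transported to $\cA$ by $u$, are constant along $f$.
\end{itemize}

\begin{lem}\label{l:bracket}
After multiplication by an invertible function on $X^\circ$, the map $u$ preserves brackets.
\end{lem}
\begin{proof}
Let $x\in X^\circ$, and take $N=x$. Transporting the bracket of $\cA'$ by $u$ gives a $G$-equivariant rational map $M_N\dashrightarrow\Hom(\wedge^2\fg,\fg)$. It is constant by $(**)$ and Lemma \ref{l:span}, so its value is $G$-invariant. Since $\fg$ occurs in $\wedge^2\fg$ with multiplicity one, this value is a nonzero multiple of the bracket of $\fg$. Hence $[ua,ub]'=\varphi\cdot u[a,b]$ for an invertible function $\varphi$ on $X^\circ$. Replace $u$ by $\varphi^{-1}u$.
\end{proof}

We use two standard facts about a parahoric subgroup $P$ of an absolutely simple simply connected group over $\bC(\!(t)\!)$, and its Lie algebra $L$.
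\begin{enumerate}
\item \emph{The stabiliser of the lattice $L$ is $P$.} The stabiliser is a proper subgroup containing $P$, so it is a parahoric $P_1$ by the affine Tits system. The image of $L$ in the reductive quotient of $P_1$ is an invariant parabolic subalgebra. Hence $P_1=P$.
\item \emph{The Lie algebra $L$ is its own normaliser.} Decompose the normaliser under a maximal split torus of the parahoric group scheme. Bracketing with the Lie algebra of this torus shows that the components of nonzero weight lie in $L$. A component of weight zero lies in a Cartan subalgebra and has integral adjoint eigenvalues, so it lies in $L$ as well.
\end{enumerate}
Write $\cG_E$ for the automorphism group scheme of $E$. Its Lie algebra is $\ad E$.

\begin{lem}\label{l:lattice}
The map $u$ extends to an isomorphism of Lie algebra bundles over $U\times X$. For general $E\in U$, it is the differential of an isomorphism $\cG_E\cong\cG'_{\Phi(E)}$ of group schemes over $X$.
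\end{lem}
\begin{proof}
Let $x\in D\cup D'$, and let $L$ be the Lie algebra of $\cG$ over $\cO_x$. Choose $k\geq1$ bounding the pole orders of $u$ and $u^{-1}$ along $U\times x$, and put $N=2kx$. After trivialising $E$ around $x$, the lattice of $\ad\Phi(E)$ is transported by $u^{-1}$ to a lattice $L'$ with $t^kL\subset L'\subset t^{-k}L$. This defines a $\cG(\cO_x)$-equivariant rational map from $M_N$ to a Grassmannian of subspaces of $t^{-k}L/t^kL$. It is constant by $(**)$ and Lemma \ref{l:span}. So $L'$ is stable under $\cG(\cO_x)$ for general $E$.

The generic fibres of $\cG_E$ and $\cG'_{\Phi(E)}$ are simply connected, so $u$ integrates to an isomorphism between them. Under this isomorphism, the previous paragraph and fact (1) give $\cG_E(\cO_x)\subseteq\cG'_{\Phi(E)}(\cO_x)$. Exchanging the roles of $\cG$ and $\cG'$ gives equality. At points of $X^\circ$, equality follows directly from fact (1).

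A smooth affine model is determined by its groups of $\cO_x$-points, so $\cG_E\cong\cG'_{\Phi(E)}$. In particular, neither $u$ nor $u^{-1}$ has a pole along any divisor $U\times x$. Both therefore extend to $U\times X$.
\end{proof}

\subsection{Completion of the proof}
Fix a general $E_0\in U$ and put $E_0'=\Phi(E_0)$. Twisting by $E_0$ and $E'_0$, together with Lemma \ref{l:lattice}, gives a standard isomorphism
\[
\Psi:\Bun\cong\Bun_{\cG_{E_0}}\cong\Bun_{\cG'_{E'_0}}\cong\Bun'
\]
with $\Psi(E_0)=E_0'$. It comes with isomorphisms $\ad E\cong\ad\Psi(E)$ in families, which agree with $u$ at $E_0$.

On each infinitesimal neighbourhood of $E_0$, the maps $\Phi$ and $\Psi$ thus give two deformations of $E_0'$. These induce isomorphic deformations of the Lie algebra bundle $\ad E'_0$. Derivations of $\ad E'_0$ are inner at the generic point, so by fact (2) its sheaf of derivations is $\ad E'_0$ itself. Hence the torsor and its Lie algebra bundle have the same sheaves of infinitesimal automorphisms, and the two deformations of $E_0'$ are isomorphic.

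So $\Phi$ and $\Psi$ agree on the formal neighbourhood of $E_0$. They are therefore equal as rational maps, which proves Theorem \ref{t:main}. \qed

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{c:parabolic}]
The weights may be taken rational without changing the moduli space \cite{MS}. By \cite{Bis}, the moduli space is then $M$ for the group scheme $\cG=\SL(V_\bullet)$ of determinant one automorphisms of a parabolic bundle $V_\bullet$. By Theorem \ref{t:main}, after identifying the curves, the given map is obtained by twisting an isomorphism $\SL(V_\bullet)\cong\SL(V'_\bullet)$, where $V'_\bullet$ has the second type and determinant.

At the generic point, this isomorphism is induced by a linear isomorphism from $V$ or $V^*$ to $V'$. The lattice chain at a point is the set of all lattices stable under the parahoric there. So the linear isomorphism matches the chains at every point. It matches the stalks themselves at all but finitely many points. Hence $V'_\bullet$ is obtained from $V_\bullet$ or its dual by Hecke shifts and tensoring by a line bundle. These operations commute with twisting by a torsor, so the same composite gives the map on all bundles. Finally, a Hecke shift rotates the multiplicities at one point, and dualisation reverses them at all points.
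\end{proof}

\begin{proof}[Proof of Corollary \ref{c:constant}]
Let $\cB$ be a $(G,G)$-bitorsor on $X$. Each point $b\in\cB$ determines $\rho_b\in\Aut(G)$ by the rule $\gamma b=b\rho_b(\gamma)$ for $\gamma\in G$. As $X$ is connected, $\rho_b$ runs through a single coset of the inner automorphisms. For $\rho$ in this coset, the points with $\rho_b=\rho$ form a $Z(G)$-torsor. The bundle $E\times^G\cB$ is the twist of $\rho_*E$ by this torsor. These operations preserve semistability, and the result follows from Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:product}]
A general member $f$ of an unbendable covering family on $\prod M_i^\circ$ has only one nonconstant component, since each such component contributes a section of $f^*T(-2)$. By Lemma \ref{l:span} and Theorem \ref{t:curves}, the unbendable families of Albanese dimension one are therefore the families $\cH_i\times\prod_{j\neq i}M_j^\circ$. At a general point, the tangent vectors of the $i$th family span the tangent space of the $i$th factor.

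A pseudo-isomorphism must match these subspaces. So, after reordering, it is a product of birational maps $M_i\dashrightarrow M'_i$. Restricting to general slices shows that each of them is a pseudo-isomorphism, and Theorem \ref{t:main} applies.
\end{proof}

\end{document}
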